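\documentclass[12pt]{amsart}
\usepackage{mathrsfs,amssymb,amsthm,amsmath}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\KK}{\mathbb{K}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OOO}{\mathscr{O}}
\newcommand{\EEE}{\mathscr{E}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\rk}{rk}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\title[Threefolds with non-Jordan groups of birational selfmaps]{Threefolds with non-Jordan groups of birational selfmaps: a short proof}
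\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Prokhorov--Shramov classification of threefolds whose groups of birational selfmaps are not Jordan. A parity argument in the Picard lattice replaces the Sarkisov program, and the analysis of singular fibers of elliptic surfaces is avoided.
\end{abstract}

\maketitle

\section{Introduction}

The group $\Bir(X)$ of birational selfmaps of a variety $X$ may be very large, yet its finite subgroups often behave like finite groups of matrices. The latter obey two classical constraints.

\begin{theorem}[{H.\,Minkowski, C.\,Jordan; see \cite{Serre07} and \cite[Theorem~36.13]{CR}}]
\label{theorem:linear}
The order of a finite subgroup of $\GL_n(\ZZ)$ is bounded in terms of $n$. Over a field of characteristic zero, a finite subgroup of $\GL_n$ has an abelian subgroup whose index is bounded in terms of $n$.
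\end{theorem}

\begin{definition}[{cf. \cite{Popov}}]
A group \emph{has bounded finite subgroups} if the orders of its finite subgroups admit a common bound. It is \emph{Jordan} if, for some constant $J$, each of its finite subgroups has an abelian subgroup of index at most $J$.
\end{definition}

Requiring the abelian subgroup to be normal gives the same notion, with $J$ replaced by~$J!$.

Over an algebraically closed field of characteristic zero, the group $\Bir(\PP^2)$ is Jordan by a theorem of J.-P.\,Serre \cite{Serre09}. Yu.\,Zarhin \cite{Zarhin} found that $\Bir(E\times\PP^1)$ is not Jordan for an elliptic curve~$E$, and V.\,Popov \cite{Popov} showed that there are no other exceptions among surfaces. Yu.\,Prokhorov and C.\,Shramov settled the next dimension.

\begin{theorem}[{\cite[Theorem~1.8]{PS18}}]
\label{theorem:main}
For a threefold $X$ over an algebraically closed field of characteristic zero, the following conditions are equivalent.
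\begin{itemize}
\item[(i)] The group $\Bir(X)$ is not Jordan.
\item[(ii)] Either $X$ is birational to $E\times\PP^2$ for an elliptic curve $E$, or $X$ is birational to $S\times\PP^1$, where $S$ is an abelian surface, a bielliptic surface, or a surface of Kodaira dimension $1$ whose pluricanonical fibration has a Zariski locally trivial Jacobian fibration.
\end{itemize}
\end{theorem}

Counterparts of this result over non-closed fields were recently obtained by E.\,Yasinsky~\cite{Yasinsky}. The main step towards Theorem~\ref{theorem:main} concerns surfaces.

\begin{theorem}[{\cite[Theorem~1.6]{PS18}}]
\label{theorem:point}
Suppose that a field $\KK$ of characteristic zero contains all roots of unity. If a geometrically rational surface $S$ over $\KK$ has a smooth $\KK$-point and is not $\KK$-rational, then $\Bir(S)$ has bounded finite subgroups.
\end{theorem}

The proof in \cite{PS18} depends on two deep results of the birational theory of surfaces over non-closed fields. One is the rationality criterion of Iskovskikh and Manin. The other is the birational invariance of $K_S^2$ for relatively minimal conic bundles with $K_S^2\le 0$, which comes from the Sarkisov program \cite{Isk96}. C.\,Shramov and V.\,Vologodsky \cite{SV} extended Theorem~\ref{theorem:point} to surfaces without points, again using the second result. We prove the following effective form of their extension, in characteristic zero, using neither.

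\begin{theorem}
\label{theorem:surfaces}
There is an absolute constant $c$ with the following property. Let $\KK$ be as in Theorem~\textup{\ref{theorem:point}}, and let $S$ be a smooth projective geometrically rational surface over $\KK$ of geometric Picard number $\rho$. If $\Bir(S)$ contains a finite group of order greater than $\max(c,\,8\rho+16)$, then $S$ is birational to $\PP^1\times C$ for a conic $C$.
\end{theorem}

Here is the idea. Let a group act on a conic bundle over $\KK$. If a Galois automorphism swaps the components of one fiber, then it does so for every fiber in the same orbit, since it commutes with the group. On the other hand, the intersection form modulo $2$ shows that a \emph{single} Galois automorphism swaps the components of at most $\rho+2$ fibers, on any birational model. So for a large cyclic group acting on the base, such fibers lie over its two fixed points, and one can write down the equation of the surface.

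The invariant we use is an elementary relative of Manin's birational invariant $H^1(\Gal,\Pic)$, see \cite{Manin}. The relation of the latter to degenerate fibers of conic bundles is well known, see e.g.\ \cite[\S2]{CT} and, for cyclic Galois actions, \cite{Yang}. What we add is its application to the fibers over an orbit.

The second simplification is to treat the three classes of surfaces in Theorem~\ref{theorem:main} together, as the non-uniruled surfaces on which an abelian variety acts. This removes the Lang--N\'eron theorem, Kodaira's list of singular fibers, the canonical bundle formula, and the division into cases by the genus of the base. It also lets us run Zarhin's construction just once, over the ground field.

Theorems~\ref{theorem:surfaces} and~\ref{theorem:point} are proved in~\S\ref{section:rational}. Actions of abelian varieties are the subject of~\S\ref{section:non-uniruled}, and Theorem~\ref{theorem:main} is deduced in~\S\ref{section:threefolds}. Like the original proof, ours uses the earlier theorem of \cite{PS16} that rationally connected varieties of dimension at most $3$ have Jordan groups of birational selfmaps. In~\S\ref{section:RC} we also give a short derivation of that theorem from the Minimal Model Program and the boundedness of Fano threefolds. A reader who is content with the citation may skip it.

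\smallskip
We work over an algebraically closed field $\Bbbk$ of characteristic zero unless another field is specified. A \emph{conic} is a smooth projective curve of genus $0$. Recall that a finite subgroup of $\PGL_2$ in characteristic zero is cyclic, dihedral, or one of $\mathfrak{A}_4$, $\mathfrak{S}_4$, $\mathfrak{A}_5$.

\section{Geometrically rational surfaces}
\label{section:rational}

Throughout this section $\KK$ is a field of characteristic zero with all roots of unity. Surfaces are smooth, projective, and geometrically rational over $\KK$. A bar denotes the extension of scalars to the algebraic closure~$\bar\KK$.

\begin{lemma}[{cf. \cite[Corollary~4.11]{BZ}}]
\label{lemma:conic}
Let $C$ be a conic over $\KK$. Both fixed points of an automorphism of $C$ of finite order $n\ge 3$ are defined over $\KK$. In particular, if $C(\KK)=\varnothing$, then finite subgroups of $\Aut(C)$ have order at most $4$.
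\end{lemma}

\begin{proof}
The automorphism acts on the tangent lines at its two fixed points by $\zeta$ and $\zeta^{-1}$, where $\zeta$ is a primitive $n$-th root of unity. These are distinct elements of $\KK$, so the Galois group cannot interchange the points. It remains to note that a subgroup of exponent $2$ in $\PGL_2(\bar\KK)$ has order at most~$4$.
\end{proof}

A \emph{conic bundle} is a morphism $f\colon S\to B$ from a surface to a conic such that each geometric fiber is either $\PP^1$ or a pair of $(-1)$-curves meeting transversally at one point. The next lemma is the key step.

\begin{lemma}
\label{lemma:key}
Let $f\colon S\to B$ be a conic bundle, and suppose that $S$ is birational over $\KK$ to a surface of geometric Picard number $\rho$. Then an element $\sigma\in\Gal(\bar\KK/\KK)$ swaps the two components of at most $\rho+2$ geometric fibers of $f$.
\end{lemma}

\begin{proof}
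For any surface $Z$, let $r(Z)$ be the rank of the reduction modulo $2$ of the intersection form on the lattice
\[
\{D\in\Pic(\bar Z)\mid \sigma D=-D\}.
\]
We claim that $r(Z)$ is a birational invariant. Blowing up a closed point adds to $\Pic(\bar Z)$ an orthogonal summand $\bigoplus\ZZ E_i$, where $E_i\cdot E_j=-\delta_{ij}$ and $\sigma$ permutes the $E_i$. Suppose that $\sigma$ changes the signs of $\sum x_iE_i$ and $\sum y_iE_i$. Then $x_iy_i$ is constant along each cycle of the permutation, and vanishes on the cycles of odd length. Hence $\sum x_iy_i$ is even, and the new summand contributes nothing to $r$. Since birational maps of surfaces factor into such blow-ups and their inverses, the claim follows. In particular, $r(S)\le\rho$.

Now suppose that $\sigma$ swaps the components of $n$ fibers, and choose one component $F_i$ in each. In $\Pic(\bar S)$ we have $\sigma F_i=F-F_i$, where $F$ is the class of a fiber. So the classes $D_i=F_i-F_n$, $1\le i\le n-1$, satisfy
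\[
\sigma D_i=-D_i,\qquad D_i\cdot D_j=-\delta_{ij}-1.
\]
Modulo $2$ their Gram matrix is the identity plus a matrix of rank one. Thus $n-2\le r(S)\le\rho$.
\end{proof}

Call a degenerate geometric fiber \emph{non-split} if its components are swapped by some element of $\Gal(\bar\KK/\KK)$. The following computation is classical.

\begin{lemma}
\label{lemma:two-fibers}
If a conic bundle $f\colon S\to\PP^1$ has no non-split fibers outside $0$ and $\infty$, then $S$ is birational to $\PP^1\times C$ for a conic $C$.
\end{lemma}

\begin{proof}
Take a component of a degenerate fiber over a point other than $0$ and $\infty$. Its Galois orbit consists of disjoint $(-1)$-curves, and can be contracted over $\KK$. So we may assume that $f$ is smooth outside $0$ and $\infty$. We may also assume that $f$ has no section, as otherwise $S$ is birational to $\PP^1\times\PP^1$.

The rank $3$ bundle $f_*\OOO_S(-K_S)$ splits as $\bigoplus\OOO(a_i)$. In its projectivization $S$ is given by an equation
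\[
\sum_{i,j=1}^3 q_{ij}(t_0,t_1)\,x_ix_j=0,
\]
where $q_{ij}=q_{ji}$ is a form of degree $a_i+a_j+e$ for a fixed integer $e$. Put $d_i=2a_i+e$. As there is no section, $q_{ii}\ne0$, and so $d_i\ge 0$. As $S$ is smooth, the zeros of $\det(q_{ij})$ are simple, and so $d_1+d_2+d_3\le 2$. The $d_i$ have the same parity. Hence, up to order, they are $(0,0,0)$ or $(0,0,2)$.

In the first case all the coefficients are constant, and $S\cong\PP^1\times C$. In the second case the part $q(x_1,x_2)$ of the equation not involving $x_3$ has constant coefficients. It is non-degenerate, since otherwise it would have a zero over $\KK$, giving a section. Completing squares, we bring the equation to the form
\[
q(x_1,x_2)+\lambda t_0t_1x_3^2=0,\qquad \lambda\in\KK^*,
\]
because the last coefficient is proportional to the determinant. Setting $t_0=x_3=1$ and solving for $t_1$, we see that $S$ is birational to $\PP^1\times\PP^1$.
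\end{proof}

On a del Pezzo surface, a large finite group forces an action of a split torus. This principle is due to \cite{SV}; we give a direct proof that works in all degrees at once.

\begin{lemma}
\label{lemma:del-Pezzo}
There is an absolute constant $c_0$ such that a del Pezzo surface $S$ over $\KK$ with a finite group $G\subset\Aut(S)$ of order greater than $c_0$ is birational to $\PP^1\times C$ for a conic $C$.
\end{lemma}

\begin{proof}
The system $|-3K_S|$ embeds $S$ into $\PP^N$, $N=6K_S^2\le 54$, as a surface of degree $9K_S^2\le 81$, see \cite[\S\,III.3]{Kollar}. Hence $S$ is the common zero set of the space $I$ of forms of degree $81$ vanishing on it. The group $G$ acts linearly on $H^0(S,-3K_S)$, so by Theorem~\ref{theorem:linear} it has an abelian subgroup $H$ of absolutely bounded index. Since $\KK$ contains all roots of unity, in suitable coordinates over $\KK$ the group $H$ lies in the diagonal torus $T\subset\PGL_{N+1}$.

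Take the reduced echelon basis of $I$ with respect to the monomials. Each of its members contains a monomial that occurs in no other member. Therefore an element $t\in T$ preserves $I$ if and only if it rescales each member. So the stabilizer $T_S$ of $S$ in $T$ is defined by equations $m(t)=m'(t)$, where $m$ and $m'$ are monomials of degree $81$. There are only finitely many such systems of equations. Hence, if $T_S$ is finite, its order is bounded by an absolute constant. As $H\subset T_S$, for large $c_0$ we get $\dim T_S>0$.

Thus $S$ is preserved by a one-parameter group $y_i\mapsto\lambda^{w_i}y_i$, where $y_1,\ldots,y_N$ are the affine coordinates and $\gcd(w_1,\ldots,w_N)=1$. Choose a Laurent monomial $u$ in the $y_i$ of weight $1$. Let $L\subset\KK(S)$ be the subfield generated over $\KK$ by the invariant functions $y_iu^{-w_i}$. Then $\KK(S)=L(u)$, and $u$ is transcendental over $L$ because its orbit under $\KK^*$ is infinite. So $S$ is birational to $\PP^1\times C$ for a curve $C$, which is a conic by L\"uroth's theorem.
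\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{theorem:surfaces}}]
Put $c=\max(c_0,240)$, and let $G\subset\Bir(S)$ be a finite group of order greater than $\max(c,8\rho+16)$. By the equivariant Minimal Model Program \cite[Theorem~1G]{Isk80}, the group $G$ acts biregularly on a surface $S'$ birational to $S$ which is either a del Pezzo surface or a $G$-equivariant conic bundle $f\colon S'\to B$. Lemma~\ref{lemma:del-Pezzo} covers the first case.

In the second case we may assume that the generic fiber of $f$ has no $\KK(B)$-points, since otherwise $S'$ is birational to $\PP^1\times B$. By Lemma~\ref{lemma:conic} the kernel of $G\to\Aut(B)$ has order at most $4$. So the image has order greater than $\max(60,2\rho+4)$. It is therefore cyclic or dihedral, and contains an element $h$ of order $n>\rho+2$. By Lemma~\ref{lemma:conic} again, we can identify $B$ with $\PP^1$ so that $h$ fixes $0$ and $\infty$.

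Suppose that some $\sigma\in\Gal(\bar\KK/\KK)$ swaps the components of the fiber over a point $b\ne0,\infty$. Since $\sigma$ commutes with $G$, it does the same over each of the $n$ distinct points $h^i(b)$. This contradicts Lemma~\ref{lemma:key}. Hence Lemma~\ref{lemma:two-fibers} applies to $S'$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{theorem:point}}]
If the finite subgroups of $\Bir(S)$ are unbounded, then Theorem~\ref{theorem:surfaces}, applied to a smooth projective model, shows that $S$ is birational to $\PP^1\times C$. By the Lang--Nishimura lemma, the smooth $\KK$-point of $S$ and the rational map $S\dashrightarrow C$ yield a $\KK$-point of $C$. So $S$ is $\KK$-rational.
\end{proof}

\section{Non-uniruled varieties}
\label{section:non-uniruled}

We start with a standard remark. If an abelian variety acts faithfully on a variety $Y$, then \emph{all stabilizers are finite}. Indeed, the identity component of the stabilizer of $y$ is complete, so it acts trivially on each vector space $\OOO_{Y,y}/\mathfrak{m}_y^n$, and hence on $Y$.

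A non-uniruled variety of dimension at most $3$ is birational to a \emph{minimal model}, that is, a projective variety with $\QQ$-factorial terminal singularities and nef canonical class \cite{Mori}. In dimension at most $2$ such a model is smooth. The following argument is known, cf.\ \cite[\S\S5--6]{PS14}.

\begin{lemma}
\label{lemma:minimal}
Let $Y$ be a minimal model of a non-uniruled variety. Then $A=\Aut^0(Y)$ is an abelian variety, and the index of $G\cap A$ in a finite group $G\subset\Bir(Y)$ is bounded independently of $G$.
\end{lemma}

\begin{proof}
Neither $\mathbb{G}_{\mathrm a}$ nor $\mathbb{G}_{\mathrm m}$ acts non-trivially on a non-uniruled variety, so $A$ is an abelian variety by Chevalley's theorem.

Let $\Lambda$ be the group of Weil divisors on $Y$ modulo numerical equivalence. By the negativity lemma \cite[Lemma~3.39]{KM}, push-forward from a resolution of $Y$ respects numerical equivalence. Hence $\Lambda$ is a lattice of finite rank. Since birational selfmaps of $Y$ are isomorphisms in codimension one \cite[Corollary~3.54]{KM}, it also follows that $\Bir(Y)$ acts on $\Lambda$. By Theorem~\ref{theorem:linear}, a subgroup of bounded index in $G$ acts trivially on $\Lambda$.

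Fix an ample divisor, and let $\Gamma\subset\Bir(Y)$ be the stabilizer of its class in $\Lambda$. An element of $\Gamma$ is an isomorphism in codimension one taking an ample divisor to an ample divisor, so it is biregular. The graphs of all these automorphisms have the same Hilbert polynomial. Thus $\Gamma$ is an algebraic group with finitely many components, and its identity component is $A$. This proves the lemma.
\end{proof}

Let $\phi\colon S\to B$ be an elliptic fibration with generic fiber $S_\eta$. Its Jacobian fibration is the unique relatively minimal model of $\Jac(S_\eta)$ over $B$. So the Jacobian fibration is Zariski locally trivial if and only if
\begin{equation}
\label{eq:constant}
\Jac(S_\eta)\cong E_{\Bbbk(B)}\quad\text{for an elliptic curve $E$ over $\Bbbk$.}
\end{equation}

\begin{lemma}
\label{lemma:list}
Let $S$ be a smooth minimal non-uniruled surface. Then $A=\Aut^0(S)$ is non-zero if and only if $S$ is abelian, or bielliptic, or has Kodaira dimension $1$ and its pluricanonical fibration satisfies~\eqref{eq:constant}.
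\end{lemma}

\begin{proof}
Suppose that $A\ne0$. Being complete and connected, $A$ acts trivially on the spaces $H^0(S,mK_S)$. So the pluricanonical maps are constant on its orbits, and $S$ is not of general type.

Since the stabilizers are finite, a non-zero element of the Lie algebra of $A$ gives a vector field without zeros. Thus $c_2(S)=0$, which rules out K3 and Enriques surfaces. So if $S$ has Kodaira dimension $0$, it is abelian or bielliptic.

If $S$ has Kodaira dimension $1$, then $A$ acts along the fibers of the pluricanonical fibration $S\to B$. Hence $A$ is an elliptic curve, and we get an isogeny
\[
A_{\Bbbk(B)}\longrightarrow\Aut^0(S_\eta)=\Jac(S_\eta).
\]
All torsion points of $A_{\Bbbk(B)}$ are defined over $\Bbbk$, and $A(\Bbbk)$ acts faithfully on $S_\eta$. So the isogeny is an isomorphism, and~\eqref{eq:constant} holds.

Conversely, an abelian surface acts on itself. A bielliptic surface is a quotient of a product $E\times E'$ of elliptic curves by a finite group acting diagonally, and by translations on $E$. Thus $E$ acts non-trivially on it. Finally, if~\eqref{eq:constant} holds, then $E(\Bbbk)\subset\Aut(S_\eta)\subset\Bir(S)$. So the finite subgroups of $\Bir(S)$ are unbounded, and $A\ne0$ by Lemma~\ref{lemma:minimal}.
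\end{proof}

The next lemma is Zarhin's theta group construction \cite{Zarhin}, carried out for an arbitrary action of an abelian variety. Here $Y$ is allowed to be uniruled.

\begin{lemma}
\label{lemma:theta}
If an abelian variety $A$ of dimension $n>0$ acts faithfully on a smooth projective variety $Y$, then $\Bir(Y\times\PP^1)$ is not Jordan.
\end{lemma}

\begin{proof}
Take an ample line bundle $L$ on $Y$, and let $M$ be its pull-back under an orbit map $A\to Y$. This map is finite, so the intersection number $(M^n)$ is positive. Let $p>(M^n)$ be a prime.

The morphism $A\to\Pic^0(Y)$ given by $a\mapsto a^*L\otimes L^{-1}$ preserves the origin, and thus is a homomorphism. Hence the $p$-torsion subgroup $A[p]$ preserves the class of $L^{\otimes p}$. Lift a basis of $A[p]$ to fiberwise linear automorphisms $g_1,\ldots,g_{2n}$ of the total space of $L^{\otimes p}$, and rescale them so that $g_i^p=1$. Their commutators are scalars, and $[g_i,g_j]^p=[g_i^p,g_j]=1$. So they generate a finite $p$-group $P$. The total space is birational to $Y\times\PP^1$, whence $P\subset\Bir(Y\times\PP^1)$.

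Suppose that $P$ is abelian. Then $P\cong A[p]$, so that the action of $A[p]$ lifts to $L^{\otimes p}$, and therefore to $M^{\otimes p}$. Thus $M^{\otimes p}$ is the pull-back of a line bundle $N$ on $A/A[p]$. This gives
\[
p^n(M^n)=p^{2n}(N^n),
\]
which is impossible for $p>(M^n)$. So $P$ is not abelian, and its abelian subgroups have index at least $p$. Since $p$ can be arbitrarily large, we are done.
\end{proof}

\section{Threefolds}
\label{section:threefolds}

We need one more known result, whose proof is given in~\S\ref{section:RC}.

\begin{theorem}[{\cite{Serre09}, \cite[Theorem~1.8]{PS16}}]
\label{theorem:RC}
If $X$ is a geometrically rationally connected variety of dimension at most $3$ over a field of characteristic zero, then $\Bir(X)$ is Jordan.
\end{theorem}

\begin{proof}[Proof of Theorem~\textup{\ref{theorem:main}}]
Lemmas~\ref{lemma:list} and~\ref{lemma:theta} show that (ii) implies (i); for $E\times\PP^2$ apply Lemma~\ref{lemma:theta} to $Y=E\times\PP^1$.

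For the converse, consider the maximal rationally connected fibration $X\dashrightarrow Y$, see \cite[\S\,IV.5]{Kollar}. Its base is not uniruled \cite[Corollary~1.4]{GHS}, so we may take $Y$ to be a minimal model. Put $A=\Aut^0(Y)$, and let $F$ be a smooth projective model of the generic fiber over $\Bbbk(Y)$. The fibration is canonical, which gives an exact sequence
\[
1\longrightarrow\Bir(F)\longrightarrow\Bir(X)\longrightarrow\Bir(Y).
\]
By Lemma~\ref{lemma:minimal}, every finite subgroup of $\Bir(X)$ has a subgroup $G$ of bounded index whose image in $\Bir(Y)$ lies in $A$.

If $A=0$, then $G\subset\Bir(F)$, and $\Bir(X)$ is Jordan by Theorem~\ref{theorem:RC}.

If the orders of finite subgroups of $\Bir(F)$ are at most $b$, then $\Bir(X)$ is Jordan by the following argument of A.\,Klyachko \cite[Lemma~2.8]{PS14}. The quotient of $G$ by $G\cap\Bir(F)$ is a subgroup of $A$. So $G$ is generated by $s=b+2\dim A$ elements, and its conjugacy classes have at most $b$ elements. The center of $G$ is the intersection of the centralizers of the generators, and hence has index at most $b^s$.

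Therefore, if $\Bir(X)$ is not Jordan, then $A\ne0$ and the finite subgroups of $\Bir(F)$ are unbounded. In particular, neither $Y$ nor $F$ is a point. If $Y$ is a surface, then it is one of those listed in Lemma~\ref{lemma:list}, and $F\cong\PP^1$ by Lemma~\ref{lemma:conic}. So $X$ is birational to $Y\times\PP^1$. If $Y$ is a curve, then it is elliptic, and $F$ is a geometrically rational surface. By Theorem~\ref{theorem:surfaces}, it is birational to $\PP^1\times C$ for a conic $C$ over $\Bbbk(Y)$. Tsen's theorem gives $C\cong\PP^1$, so $X$ is birational to $Y\times\PP^2$.
\end{proof}

\section{Rationally connected varieties}
\label{section:RC}

In this section ``bounded'' means bounded by an absolute constant. Recall that a finite group acting faithfully on a smooth variety with a fixed point acts faithfully on the tangent space at that point. By Theorem~\ref{theorem:linear}, it then has an abelian subgroup whose index is controlled by the dimension. In \cite{PS16} a fixed point is found on a smooth model of the variety itself, by means of log canonical centers. In dimension $3$ it is enough to find one on a vector bundle over the base of a Mori fiber space. For this we need only the following elementary case of the fixed point theorem of \cite{PS16}.

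\begin{lemma}
\label{lemma:fixed}
A finite group $G$ acting on a smooth projective rational curve or surface $B$ has a subgroup of bounded index with a fixed point.
\end{lemma}

\begin{proof}
We may assume that the action is faithful. On $\PP^1$ there is an orbit of length at most $12$. A surface $B$ is obtained by equivariant blow-ups from a surface $B_0$ which is a del Pezzo surface or an equivariant conic bundle over $\PP^1$.

A subgroup of bounded index preserves a smooth rational curve on $B_0$. For a conic bundle or $\PP^1\times\PP^1$, take a component of a suitable fiber. For $\PP^2$, find a line by applying Theorem~\ref{theorem:linear} to the preimage of $G$ in $\SL_3(\Bbbk)$. On any other del Pezzo surface, take one of the $(-1)$-curves, of which there are at most $240$.

By the case of $\PP^1$, a subgroup of bounded index fixes a point of $B_0$, and by the remark above we may take this subgroup to be abelian. An abelian group has an eigenvector in the tangent space at a fixed point. So it still has a fixed point after every equivariant blow-up.
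\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{theorem:RC}}]
We may assume that the field is algebraically closed. A finite group $G\subset\Bir(X)$ acts biregularly on a smooth projective model of $X$. If $\dim X\le2$, the assertion follows from Lemma~\ref{lemma:fixed}. If $\dim X=3$, we run the equivariant Minimal Model Program (see \cite{Mori} and \cite[\S2.2]{KM}). So we may assume that $X$ is terminal and has a $G$-equivariant contraction $X\to B$ with $\dim B<3$ and $-K_X$ relatively ample.

Suppose that $B$ is a point. By the boundedness of terminal Fano threefolds \cite{KMMT}, there are absolute constants $m$ and $N$ such that $-mK_X$ is very ample and $h^0(-mK_X)\le N$. Then $G\subset\GL_N(\Bbbk)$, and Theorem~\ref{theorem:linear} applies.

Otherwise $B$ is a rational curve or surface, and the generic fiber $X_\eta$ is a conic or a smooth del Pezzo surface. The group $G$ acts semilinearly on the $\Bbbk(B)$-vector space
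\[
V=H^0(X_\eta,-3K_{X_\eta}),\qquad \dim V\le55.
\]
Let $W$ be the $\Bbbk$-span of the $G$-orbit of a basis of $V$. The surjection $W\otimes\Bbbk(B)\to V$ defines an equivariant rational map from $B$ to a Grassmannian of quotients of $W$. Let $B'$ be an equivariant resolution of its graph. The universal quotient pulls back to a $G$-equivariant vector bundle $\EEE$ on $B'$ with generic fiber $V$.

The action of $G$ on the total space of $\EEE$ is faithful, because $-3K_{X_\eta}$ is very ample. By Lemma~\ref{lemma:fixed}, a subgroup of bounded index fixes a point of the zero section. The total space is smooth of dimension at most $57$, so $G$ has an abelian subgroup of bounded index.
\end{proof}

\end{document}
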